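\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gp}{\gamma_+}
\newcommand{\psd}{\mathcal{S}_+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Net}{\mathcal{N}}

\title{Nearly sharp bounds for rank-one decompositions of positive-semidefinite operators with summable entries}
\author{Claude}
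\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_n$ be the least constant such that every positive-semidefinite $n\times n$ matrix can be written as $A=\sum_k x_kx_k^*$ with $\sum_k\|x_k\|_1^2\le C_n\sum_{k,l}|A_{kl}|$. The known bounds are $c\sqrt n\le C_n\le n$. We show that neither has the right order:
\[
\frac{c\,n}{(\log n)^{5/2}\log\log n}\le C_n\le \frac{C\,n}{(\log n)^2}.
\]
In infinite dimensions we obtain a sharp form of Balan and Jiang's negative answer to the Feichtinger--Heil--Larson problem. For $1\le p\le2$ and $s\ge0$, the condition $\sum_{k,l}(kl)^s|A_{kl}|<\infty$ on a positive-semidefinite operator guarantees a decomposition $A=\sum_kf_kf_k^*$ with $\sum_k\|f_k\|_p^2<\infty$ if and only if $s\ge 1/p-1/2$. We also give an explicit counterexample to the original problem, for which $\sum_k\|f_k\|_p^2$ diverges for every decomposition and every $p<2$.
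\end{abstract}

\section{Introduction}

This paper concerns a question that goes back to Feichtinger and to Heil and Larson \cite{HL}. We use the formulation of \cite{BJ}; see \cite{BOP,BORWZ} for its development.

\begin{problem}[Feichtinger--Heil--Larson]\label{prob:FHL}
Suppose that $A$ is a positive-semidefinite operator on $\ell_2$ and that $\norm{A}_{1,1}:=\sum_{k,l}|A_{kl}|$ is finite. Must $A$ have a decomposition $A=\sum_kf_kf_k^*$ with $\sum_k\norm{f_k}_1^2<\infty$?
\end{problem}

For $A$ in the cone $\psd^n$ of positive-semidefinite $n\times n$ matrices, put
\[
\gp(A):=\inf\Big\{\sum_k\norm{x_k}_1^2: A=\sum_kx_kx_k^*\Big\}.
\]
The quantitative counterpart of Problem \ref{prob:FHL} is stated in \cite{BMS} in the following form.

\begin{problem}[Balan--Jiang]\label{prob:BJ}
Determine $C_n:=\sup\{\gp(A)/\norm{A}_{1,1}:A\in\psd^n,\ A\ne0\}$.
\end{problem}

Balan and Jiang \cite{BJ} showed that $C_n\le n$ and found a dual formula for $C_n$. Bandeira, Mixon and Steinerberger \cite{BMS} applied that formula to a shifted random sign matrix and proved $C_n\ge c\sqrt n$. From this bound, Balan and Jiang deduced that the answer to Problem \ref{prob:FHL} is negative \cite[Theorem 5.5]{BJ}. Their counterexample is not explicit; see \cite[Remark 5.6]{BJ}. To our knowledge, $c\sqrt n\le C_n\le n$ are the best previous bounds.

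\subsection{Main results and organization}

Our main finite-dimensional result combines Theorems \ref{thm:upper} and \ref{thm:lower}. For all $n\ge3$,
\begin{equation}\label{eq:main}
\frac{c\,n}{(\log n)^{5/2}\log\log n}\le C_n\le\frac{C\,n}{(\log n)^2}.
\end{equation}
Thus $C_n=n^{1-o(1)}$, although $C_n=o(n)$. We do not determine the exact logarithmic factor: the two sides of \eqref{eq:main} differ by a factor of order $\sqrt{\log n}\,\log\log n$.

In Section \ref{sect:upper} we prove the upper bound with $n$ replaced by the rank of $A$. This also improves the estimate $\gp(A)\le\sqrt n\min\{\rk A,\sqrt n\}\norm{A}_{1,1}$ of \cite[Corollary 2.5]{BJ}. In Section \ref{sect:lower} we prove the lower bound, using sparse matrices, and record the consequence for the convex relaxation studied in \cite{BJ}.

Section \ref{sect:infinite} treats operators on $\ell_2$. In Theorem \ref{thm:weighted} we find exactly how far the hypothesis of Problem \ref{prob:FHL} must be strengthened, or its conclusion weakened, on the scales of power weights and $\ell_p$ norms. For $1\le p\le2$ and $s\ge0$, the implication
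\[
A\succcurlyeq0,\quad \sum_{k,l}(kl)^s|A_{kl}|<\infty
\quad\Longrightarrow\quad
A=\sum_kf_kf_k^*\ \text{ for some $(f_k)$ with }\sum_k\norm{f_k}_p^2<\infty
\]
holds if and only if $s\ge1/p-1/2$. Necessity comes from the lower bound in \eqref{eq:main}; the bound of \cite{BMS} would give only $s\ge 1/p-3/4$. Sufficiency at the endpoint uses the logarithmic gain of Section \ref{sect:upper}.

Finally, in Theorem \ref{thm:explicit} we write down an explicit counterexample to Problem \ref{prob:FHL}. It remains a counterexample when $\norm{f_k}_1$ is replaced by $\norm{f_k}_p$ for any $p<2$. Its proof is independent of the rest of the paper.

\subsection*{Notations}

\paragraph{Vectors and matrices} We write $(\delta_k)$ for the standard basis, $[n]=\{1,\dots,n\}$, and $x_T$ for the vector obtained from $x$ by setting the coordinates outside $T$ to zero. The spectral and Hilbert--Schmidt norms are $\norm{\cdot}$ and $\norm{\cdot}_{\HS}$. Scalars may be real or complex.

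\paragraph{Decompositions} Infinite sums $\sum_kf_kf_k^*$ converge strongly. Allowing infinite sums does not change $\gp$ on $\psd^n$, since the tails tend to zero and $\gp\le n\tr$.

\paragraph{Constants} Logarithms are natural. The letters $c,C$ and the symbol $O(\cdot)$ refer to positive absolute constants, which may change between occurrences.

\section{An upper bound for $\gp$}\label{sect:upper}

\begin{theorem}\label{thm:upper}
For every nonzero $A\in\psd^n$,
\[
\gp(A)\le C\,\frac{\rk A}{\log^2(1+\rk A)}\,\norm{A}_{1,1}.
\]
\end{theorem}

We rescale $A$ by its absolute row sums, take a square root, and approximate the square root by a polynomial. Polynomial approximation is a classical way to control the entries of a matrix function; see, e.g., \cite{DMS}.

\begin{lemma}\label{lem:poly}
For every integer $\ell\ge1$ there is a real polynomial $p_\ell(t)=\sum_{j=1}^\ell c_jt^j$ with $\sum_j|c_j|\le7^\ell$ and $|\sqrt t-p_\ell(t)|\le1/\ell$ on $[0,1]$.
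\end{lemma}

\begin{proof}
Let $T_j$ be the Chebyshev polynomials. Substituting $t=\sin^2(\phi/2)$ in the Fourier series of $|\sin(\phi/2)|$ gives
\[
\sqrt t=\frac4\pi\sum_{j\ge1}\frac{1-T_j(1-2t)}{4j^2-1},\qquad 0\le t\le1.
\]
Let $p_\ell$ be the sum of the first $\ell$ terms, so that $p_\ell(0)=0$. Since $\sum_{j>\ell}(4j^2-1)^{-1}=(4\ell+2)^{-1}$, the error is at most $8/(\pi(4\ell+2))\le1/\ell$. Let $a_j$ be the sum of the absolute values of the coefficients of $T_j(1-2t)$. Then $a_0=1$, $a_1=3$ and $a_{j+1}\le6a_j+a_{j-1}$, so $a_j\le7^j$. Hence $\sum_j|c_j|\le\frac2\pi7^\ell$.
\end{proof}

The next statement covers infinite matrices as well, for use in Section \ref{sect:infinite}.

\begin{proposition}\label{prop:split}
Let $A\succcurlyeq0$ be a finite or infinite matrix with $\norm{A}_{1,1}<\infty$. Put $d_i=\sum_j|A_{ij}|$ and $\Delta=\operatorname{diag}(d_i)$. There is a decomposition $A=\sum_kg_kg_k^*$ such that, for every integer $\ell\ge1$, one can write
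\[
g_k=g_k'+\Delta^{1/2}E\delta_k,\qquad \sum_k\norm{g_k'}_1^2\le49^\ell\norm{A}_{1,1},
\]
where $E$ is self-adjoint, $\norm{E}\le1/\ell$ and $\rk E\le\rk A$.
\end{proposition}

\begin{proof}
After discarding zero rows and columns, we may assume that all $d_i>0$. Set $B_{ij}=A_{ij}/\sqrt{d_id_j}$. For finitely supported $x$,
\[
0\le\ip{Bx,x}\le\frac12\sum_{i,j}|A_{ij}|\Big(\frac{|x(i)|^2}{d_i}+\frac{|x(j)|^2}{d_j}\Big)=\norm{x}_2^2,
\]
so $0\preccurlyeq B\preccurlyeq I$. The vectors $g_k=\Delta^{1/2}B^{1/2}\delta_k$ satisfy $\sum_kg_kg_k^*=\Delta^{1/2}B\Delta^{1/2}=A$.

Put $g_k'=\Delta^{1/2}p_\ell(B)\delta_k$ and $E=B^{1/2}-p_\ell(B)$. The assertions about $E$ follow from Lemma \ref{lem:poly} and the spectral theorem, because $p_\ell(0)=0$. Since $\sum_i\sqrt{d_i}\,|B_{ij}|=\sqrt{d_j}$, we have $\norm{\Delta^{1/2}Bx}_1\le\norm{\Delta^{1/2}x}_1$ for all $x\in\ell_2$. Therefore $\norm{g_k'}_1\le7^\ell\sqrt{d_k}$, and $\sum_kd_k=\norm{A}_{1,1}$.
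\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By the Cauchy--Schwarz inequality,
\[
\sum_k\norm{\Delta^{1/2}E\delta_k}_1^2\le\tr(\Delta)\norm{E}_{\HS}^2\le\frac{\rk A}{\ell^2}\norm{A}_{1,1}.
\]
Minkowski's inequality now gives $\gp(A)\le(7^\ell+\sqrt{\rk A}/\ell)^2\norm{A}_{1,1}$. Take $\ell=\lceil\frac18\log(1+\rk A)\rceil$, for which $7^\ell\le7(1+\rk A)^{1/4}$.
\end{proof}

\section{A nearly linear lower bound}\label{sect:lower}

\begin{theorem}\label{thm:lower}
For every $n\ge3$ there is a nonzero real matrix $A\in\psd^n$, with at most $Cn\log^4n$ nonzero entries, such that
\[
\gp(A)\ge\frac{c\,n}{(\log n)^{5/2}\log\log n}\,\norm{A}_{1,1}.
\]
\end{theorem}

Here is the idea. Suppose that $K$ has almost orthonormal rows and that its kernel contains no nearly sparse vectors. For $\lambda$ slightly larger than $1$, the matrix $\lambda I-K^*K$ is positive-semidefinite and close to the projection onto $\ker K$, so its decompositions are expensive. The obstacle is that $\norm{K^*K}_{1,1}$ may be large too. We therefore build $K$ from a sparse matrix and two Hadamard transforms, and replace each transform by auxiliary variables and a sparse quadratic penalty. We then show that the auxiliary variables do not make the decompositions much cheaper.

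Throughout this section all vectors and matrices are real unless stated otherwise, $r$ is a sufficiently large even integer, and
\[
\theta=10^{-10},\qquad m=2^r,\qquad J=\lceil16\,\theta^{-3/2}\sqrt r\,\rceil\le r/2.
\]

\subsection{A sparse penalty for a Hadamard transform}

Encoding a computation by local quadratic penalties is the idea behind the Feynman--Kitaev construction \cite{KSV}. To save dimensions, we use only the $O(\sqrt r)$ central eigenspaces of the hypercube. A similar restriction to the middle levels appears in \cite{AW}.

Index the coordinates of $\R^m$ by $\{0,1\}^r$. Let $X_i$ be the permutation matrix that flips the $i$-th bit, and let $H=\frac12\sum_{i=1}^rX_i$. The eigenvalues of $H$ are the integers $j$ with $|j|\le r/2$, with multiplicities $\binom{r}{r/2+j}$. Let $P_j$ be the corresponding spectral projections, and put
\[
P=\sum_{|j|>J}P_j,\qquad \phi_j=\cos\frac{\pi j}2+\sin\frac{\pi j}2\in\{\pm1\},\qquad F=\sum_{|j|\le r/2}\phi_jP_j.
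\]
For $u,v\in\R^m$ and a family $x=(x_j)_{|j|\le J}$ in $\R^m$, define
\[
q(u,v,x)=\Big\|u-\sum_{|j|\le J}x_j\Big\|_2^2+\Big\|v-\sum_{|j|\le J}\phi_jx_j\Big\|_2^2+\sum_{|j|\le J}\norm{(H-jI)x_j}_2^2.
\]

\begin{lemma}\label{lem:cube}
The following hold.
\begin{enumerate}[(A)]
\item $F$ is symmetric and orthogonal, and all its entries are $\pm m^{-1/2}$.
\item Every row of every $P_j$ has Euclidean norm at most $r^{-1/4}$, and $\tr P\le\theta^3m/1024$.
\item $\norm{v-Fu}_2^2\le16\,q(u,v,x)$ for all $u,v,x$.
\item $q\big(u,Fu,(P_ju)_{|j|\le J}\big)=2\norm{Pu}_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (A), symmetry and orthogonality follow from $\phi_j=\pm1$. Moreover, $F$ is the sum of the real and imaginary parts of $e^{\mathrm i\pi H/2}=2^{-r/2}\prod_i(I+\mathrm iX_i)$, whose entries are $m^{-1/2}$ times powers of $\mathrm i$.

For (B), $P_j$ commutes with all $X_i$, so its diagonal is constant. The squared norm of each row is therefore $2^{-r}\binom r{r/2+j}\le r^{-1/2}$. Also $J^2\tr P\le\tr H^2=mr/4$.

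For (C), write
\[
v-Fu=\Big(v-\sum_j\phi_jx_j\Big)-F\Big(u-\sum_jx_j\Big)+e,\qquad e=\sum_j(\phi_jI-F)x_j,
\]
with sums over $|j|\le J$. For each eigenvalue $k$ of $H$, the Cauchy--Schwarz inequality gives
\[
\norm{P_ke}_2^2=\Big\|\sum_{j\ne k}(\phi_j-\phi_k)P_kx_j\Big\|_2^2
\le\Big(\sum_{j\ne k}\frac4{(k-j)^2}\Big)\sum_j(k-j)^2\norm{P_kx_j}_2^2.
\]
The first factor is at most $4\pi^2/3<14$. Summing over $k$, we get $\norm{e}_2^2\le14\sum_j\norm{(H-jI)x_j}_2^2$. Another application of Cauchy--Schwarz proves (C), with the constant $1+1+14$. Part (D) is immediate from the definitions.
\end{proof}

\subsection{An uncertainty principle}

We use the following case of \cite[Lemma 3.5]{RV}.

\begin{theorem}[Rudelson--Vershynin]\label{thm:RV}
Let $a_1,\dots,a_m\in\R^m$ satisfy $\norm{a_i}_\infty\le1$, and let $\varepsilon_i$ be independent uniform signs. For $2\le t\le m$,
\[
\E\max_{|T|\le t}\Big\|\sum_i\varepsilon_i(a_i)_T(a_i)_T^*\Big\|
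\le C\sqrt t\,\log^2m\;\max_{|T|\le t}\Big\|\sum_i(a_i)_T(a_i)_T^*\Big\|^{1/2}.
\]
\end{theorem}

Let $N=\lfloor c_0m/r^4\rfloor$, where the absolute constant $c_0\in(0,1)$ is chosen in the next proof. For a vector $z$ of any length, let
\[
\sigma(z)=\min_{|T|\le N}\norm{z-z_T}_2.
\]

\begin{lemma}\label{lem:UP}
There is a diagonal sign matrix $D$ such that the map $V:\R^m\to\R^{2m}$ given by $Vy=(y,Wy)$, where $W=FDF$, satisfies $\sigma(Vy)^2\ge\frac18\norm{y}_2^2$ for all $y$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:RV} with $a_i=\sqrt m\,F\delta_i$, $t=2N$ and $D=\operatorname{diag}(\varepsilon_i)$. We have $\sum_ia_ia_i^*=mI$ and $\sum_i\varepsilon_ia_ia_i^*=mW$. Hence, for some $D$, all principal submatrices of $W$ of size at most $2N$ have norm at most $Cr^2\sqrt{2N/m}$. We fix $c_0$ so that this is at most $1/2$.

Let $\norm{y}_2=1$ and $z=Wy$. Let $y'$ and $z'$ retain the $N$ coordinates of largest modulus of $y$ and $z$, respectively. Then
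\[
1=\ip{Wy',z'}+\ip{W(y-y'),z}+\ip{Wy',z-z'}\le\tfrac12+\sigma(y)+\sigma(z).
\]
Consequently $\sigma(Vy)^2\ge\sigma(y)^2+\sigma(z)^2\ge1/8$.
\end{proof}

Fix such $D$, $W$ and $V$. The rows of $V$ are unit vectors, and $V^*V=2I$.

\subsection{A sparse Gaussian matrix}

We next construct a sparse matrix that detects vectors in the range of $V$. Its rows are supported on the neighborhoods of an expander, in the spirit of \cite{GLR}. Put
\[
d=\lceil40\log r\rceil,\qquad b=2md/N\ge r^4.
\]

\begin{lemma}\label{lem:sets}
There are sets $S_1,\dots,S_N\subset[2m]$ with the following properties.
\begin{enumerate}[(A)]
\item Every $i\in[2m]$ lies in exactly $d$ of the sets, and $b/2\le|S_\nu|\le2b$ for all $\nu$.
\item If $\mathcal I\subset[N]$ and $|\mathcal I|\ge N/2$, then $\sum_{\nu\in\mathcal I}\norm{z_{S_\nu}}_2^2\ge\frac d4\sigma(z)^2$ for all $z\in\R^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
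Independently for each $i$, choose a uniformly random $d$-element subset of $[N]$, and put $i$ into the corresponding sets. Each $|S_\nu|$ is binomial with mean $b$. By Chernoff's bound, (A) fails with probability at most $2Ne^{-b/8}=o(1)$.

Fix $\mathcal I$ with $|\mathcal I|\ge N/2$. Call $i$ exceptional if it lies in fewer than $d/4$ of the sets $S_\nu$, $\nu\in\mathcal I$. These events are independent, and each has probability at most $e^{-d/8}\le r^{-5}$ by Hoeffding's inequality for sampling without replacement. The probability that some $\mathcal I$ has at least $N$ exceptional indices is thus at most
\[
2^N\binom{2m}Nr^{-5N}\le\Big(\frac{4em}{Nr^5}\Big)^N=o(1).
\]
If the exceptional set $T$ of $\mathcal I$ has fewer than $N$ elements, the sum in (B) is at least $\frac d4\norm{z-z_T}_2^2\ge\frac d4\sigma(z)^2$.
\end{proof}

We need a norm estimate with leading constant one. The following is \cite[Corollary 2.2 and Lemma 2.5]{BBvH}, applied after padding with zeros to a square matrix.

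\begin{theorem}[Bandeira--Boedihardjo--van Handel]\label{thm:BBvH}
Let $X$ be a matrix with centered, jointly Gaussian entries and with at most $k$ rows and $k$ columns, $k\ge2$. Put
\[
\alpha=\norm{\E XX^*}^{1/2},\qquad\beta=\norm{\E X^*X}^{1/2},\qquad\tau^2=\sup_{\norm{M}_{\HS}\le1}\E|\tr(M^*X)|^2.
\]
For every $t\ge0$, with probability at least $1-e^{-t^2}$,
\[
\norm{X}\le\alpha+\beta+C\sqrt{\tau\max\{\alpha,\beta\}}\,(\log k)^{3/4}+C\tau t.
\]
\end{theorem}

\begin{lemma}\label{lem:G}
Let $\Net\subset\R^m$ have at most $e^{\theta m/64}$ elements. There are an integer $R\in[\theta m,2\theta m]$ and an $R\times2m$ matrix $G$ such that, with $K=GV$:
\begin{enumerate}[(A)]
\item $\norm{G}\le2$, $\norm{K}\le1+3\sqrt\theta$, and $\norm{K}_{\HS}^2\ge(1-\sqrt\theta)R$;
\item $G^*G$ has $O(mr^4\log^2r)$ nonzero entries, and $\norm{G^*G}_{1,1}=O(mr^2\log r)$;
\item $\norm{Ky}_2\ge\frac{\sqrt\theta}{23}\norm{y}_2$ for all $y\in\Net$.
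\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lceil\theta m/N\rceil$ and $R=hN$. For each $\nu\in[N]$, give $G$ exactly $h$ rows supported on $S_\nu$. Their entries on $S_\nu$ are centered Gaussians of variance $1/|S_\nu|$, and all entries of $G$ are independent. We show that (A) and (C) hold with probability $1-o(1)$, and (B) with probability at least $1/2$.

For (A), we have $\E GG^*=I$. Since the rows of $V$ are unit vectors, also $\E KK^*=I$. The matrix $\E G^*G$ is diagonal with entries at most $2dh/b=R/m\le2\theta$, so $\E K^*K\preccurlyeq4\theta I$. For both $G$ and $K$ we have $\tau^2\le4/b\le4r^{-4}$. Theorem \ref{thm:BBvH}, with $k=2m$ and $t=r$, bounds both norms by $1+2\sqrt\theta+O(r^{-1/4})$. The squared row norms of $K$ are independent positive-semidefinite Gaussian quadratic forms of mean $1$, hence of variance at most $2$. Chebyshev's inequality gives the last assertion of (A).

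For (B), the number of entries of $G^*G$ that can be nonzero is at most $\sum_\nu|S_\nu|^2\le4Nb^2=O(mr^4\log^2r)$. Furthermore, $\E\tr(G^*G)=R$ and
\[
\sum_{i\ne j}\E(G^*G)_{ij}^2=\sum_\nu h\,\frac{|S_\nu|(|S_\nu|-1)}{|S_\nu|^2}\le R.
\]
By Cauchy--Schwarz, $\E\norm{G^*G}_{1,1}\le R+2b\sqrt{NR}=O(mr^2\log r)$. Now apply Markov's inequality.

For (C), fix a unit vector $y$ and let $z=Vy$. The set $\mathcal I=\{\nu:\norm{z_{S_\nu}}_2^2<d/(32N)\}$ has fewer than $N/2$ elements, since otherwise Lemmas \ref{lem:sets}(B) and \ref{lem:UP} would give $d/32>\frac d4\sigma(z)^2\ge d/32$. Thus $k\ge R/2$ of the independent Gaussian coordinates of $Ky=Gz$ have variance at least
\[
\frac{d}{32N}\cdot\frac1{2b}=\frac1{128m}.
\]
The standard bound $\mathbb P(\chi_k^2\le k/2)\le e^{-k/16}$ yields $\mathbb P(\norm{Ky}_2^2\le\theta/512)\le e^{-\theta m/32}$. Since $512<23^2$, homogeneity and a union bound over $\Net$ prove (C).
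\end{proof}

\subsection{Construction of the matrix}

Let $n_r=(4J+5)m$. We write a vector in $\R^{n_r}$ as $\zeta=(u,v,w,x,x')$, where $u,v,w\in\R^m$ and $x,x'\in(\R^m)^{2J+1}$. Define a quadratic form $Q$ on $\R^{n_r}$ and a linear map $Z:\R^m\to\R^{n_r}$ by
\begin{align*}
Q(\zeta)&=q(u,v,x)+q(Dv,w,x'),\\
Zu&=\big(u,\ Fu,\ Wu,\ (P_ju)_{|j|\le J},\ (P_jDFu)_{|j|\le J}\big).
\end{align*}
Since $w-Wu=(w-FDv)+FD(v-Fu)$, parts (C) and (D) of Lemma \ref{lem:cube} give
\begin{equation}\label{eq:Q}
\norm{w-Wu}_2^2\le32\,Q(\zeta),\qquad Q(Zu)=2\norm{Pu}_2^2+2\norm{PDFu}_2^2.
\end{equation}
Let $\Omega$ be the diagonal matrix equal to $1$ on the coordinates of $u,v,w$, and to $\omega=r^{-1/4}\sqrt{\log r}$ on those of $x,x'$.

\begin{lemma}\label{lem:net}
There are an absolute constant $\eta>0$ and a set $\Net\subset\R^m$ with $|\Net|\le e^{\theta m/64}$ such that $Z^*\zeta$ is within Euclidean distance $\sqrt\theta/200$ of $\Net$ whenever $\norm{\Omega\zeta}_1\le\eta\sqrt m$.
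\end{lemma}

\begin{proof}
We use Maurey's empirical method \cite{Pisier}. Suppose that $a_1,\dots,a_L$ have Euclidean norm at most $\rho$. Any point of the convex hull of $\{\pm a_i\}$ is the mean of a random vector taking these values. The average of $k$ independent copies has mean squared error at most $\rho^2/k$. So the hull lies within distance $\rho/\sqrt k$ of the set of possible averages, which has at most $\binom{2L+k}{k}\le(e(1+2L/k))^k$ elements.

Suppose $\norm{\Omega\zeta}_1\le\eta\sqrt m$. Write $Z^*\zeta=y_1+y_2$, where $y_1$ comes from $(u,v,w)$ and $y_2$ from $(x,x')$. The first $3m$ rows of $Z$ are unit vectors, and the others have norm at most $r^{-1/4}$ by Lemma \ref{lem:cube}(B). Hence $y_1$ and $y_2$ lie in two fixed hulls as above, with parameters
\[
L_1=3m,\quad\rho_1=\eta\sqrt m,\qquad L_2=(4J+2)m,\quad\rho_2=\eta\sqrt{m/\log r}.
\]
Take $k_1=\lceil\eta m\rceil$ and $k_2=\lceil\eta m/\log r\rceil$, and let $\Net$ be the sum of the two sets of averages. Then $Z^*\zeta$ is within $2\sqrt\eta$ of $\Net$. For fixed $\eta$ and large $r$ we have $e(1+2L_2/k_2)\le r$, and so
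\[
\log|\Net|\le2\eta m\log\big(e(1+6/\eta)\big)+2\eta m.
\]
Both requirements hold when $\eta$ is a sufficiently small constant.
\end{proof}

Apply Lemma \ref{lem:G} to this set $\Net$, and let $\lambda=1+7\sqrt\theta$. Define a symmetric matrix $A_0$, and then $A$, by
\begin{equation}\label{eq:A}
\ip{A_0\zeta,\zeta}=\lambda\Big(\norm{u}_2^2+\frac{128}\theta Q(\zeta)\Big)-\norm{G(u,w)}_2^2,\qquad A=\Omega A_0\Omega.
\end{equation}

\begin{lemma}\label{lem:A}
The matrix $A$ is positive-semidefinite, has $O(mr^4\log^2r)$ nonzero entries, and satisfies $\norm{A}_{1,1}=O(mr^2\log r)$.
\end{lemma}

\begin{proof}
We have $G(u,w)=Ku+G(0,w-Wu)$. By Lemma \ref{lem:G}(A), \eqref{eq:Q} and Cauchy--Schwarz,
\begin{align*}
\norm{G(u,w)}_2^2&\le\Big((1+3\sqrt\theta)\norm{u}_2+\sqrt{128\,Q(\zeta)}\Big)^2\\
&\le\big((1+3\sqrt\theta)^2+\theta\big)\Big(\norm{u}_2^2+\frac{128}\theta Q(\zeta)\Big).
\end{align*}
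Since $(1+3\sqrt\theta)^2+\theta\le\lambda$, we get $A\succcurlyeq0$.

The form $\zeta\mapsto Q(\Omega\zeta)$ is a sum of squares $\ip{a,\zeta}^2$, in which each $a$ has $O(r)$ nonzero coordinates. There are $4m$ vectors with $\norm{a}_1=1+(2J+1)\omega$, and $(4J+2)m$ vectors with $\norm{a}_1\le\omega(r/2+J)\le\omega r$. As $\norm{aa^*}_{1,1}=\norm{a}_1^2$, the matrix of this form has $O(mr^{5/2})$ nonzero entries, and their absolute values sum to
\[
O\big(m(1+J^2\omega^2+J\omega^2r^2)\big)=O(mr^2\log r).
\]
The other two terms of \eqref{eq:A} are not affected by $\Omega$. The first is $\lambda$ times an identity of size $m$, and the second is covered by Lemma \ref{lem:G}(B).
\end{proof}

\begin{lemma}\label{lem:cost}
The matrix $A$ satisfies $\gp(A)\ge\eta^2m^2/2$, even if complex decompositions are allowed.
\end{lemma}

\begin{proof}
We first claim that, for every $\zeta\in\R^{n_r}$, the vector $y=Z^*\zeta$ satisfies
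\begin{equation}\label{eq:certificate}
\norm{y}_2^2\le\frac{1024}\theta\norm{Ky}_2^2+\frac{\norm{\Omega\zeta}_1^2}{\eta^2m}.
\end{equation}
By homogeneity we may assume $\norm{y}_2=1$. If $\norm{\Omega\zeta}_1>\eta\sqrt m$, the claim is clear. Otherwise, choose $y'\in\Net$ with $\norm{y-y'}_2\le\sqrt\theta/200$. Parts (A) and (C) of Lemma \ref{lem:G} give
\[
\norm{Ky}_2\ge\frac{\sqrt\theta}{23}\Big(1-\frac{\sqrt\theta}{200}\Big)-\frac{\sqrt\theta}{100}\ge\frac{\sqrt\theta}{32},
\]
which proves \eqref{eq:certificate}.

Next let $M=Z^*A_0Z$. By \eqref{eq:Q}, \eqref{eq:A} and Lemma \ref{lem:cube}(B),
\[
M=\lambda I-K^*K+Y,\qquad Y\succcurlyeq0,\qquad\tr Y=\frac{512\lambda}\theta\tr P\le\theta^2m.
\]
The $R\times R$ matrix $KK^*$ satisfies $0\preccurlyeq KK^*\preccurlyeq\lambda I$, and $\lambda\le2$. Therefore
\begin{equation}\label{eq:tr1}
\tr M\ge m-\lambda R\ge(1-4\theta)m
\end{equation}
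and
\begin{equation}\label{eq:tr2}
\begin{split}
\tr(KMK^*)&=\tr\big(KK^*(\lambda I-KK^*)\big)+\tr(KYK^*)\\
&\le\lambda\big(\lambda R-\norm{K}_{\HS}^2\big)+\lambda\theta^2m
\le16\sqrt\theta R+2\theta^2m\le34\,\theta^{3/2}m.
\end{split}
\end{equation}

Now let $A=\sum_k\xi_k\xi_k^*$. We may assume that the $\xi_k$ are real. Indeed, $A$ is real, so each $\xi_k$ can be replaced by its real and imaginary parts, and $\norm{\operatorname{Re}\xi}_1^2+\norm{\operatorname{Im}\xi}_1^2\le\norm{\xi}_1^2$ by the triangle inequality in $\R^2$. Put $\zeta_k=\Omega^{-1}\xi_k$ and $y_k=Z^*\zeta_k$, so that $\sum_ky_ky_k^*=M$. Summing \eqref{eq:certificate} over $k$ and using \eqref{eq:tr1} and \eqref{eq:tr2}, we obtain
\[
\frac1{\eta^2m}\sum_k\norm{\xi_k}_1^2\ge\big(1-4\theta-34816\sqrt\theta\big)m\ge\frac m2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For large $n$, let $r$ be the largest even integer with $n_r\le n$. The ratios $n_{r+2}/n_r$ are bounded, so $n$ is comparable to $m\sqrt r$ and $\log n$ is comparable to $r$. Pad the matrix $A$ of \eqref{eq:A} with zeros to size $n$, which changes neither $\gp(A)$ nor $\norm{A}_{1,1}$. By Lemmas \ref{lem:A} and \ref{lem:cost}, it has $O(n\log^4n)$ nonzero entries, and
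\[
\frac{\gp(A)}{\norm{A}_{1,1}}\ge\frac{c\,m}{r^2\log r}\ge\frac{c\,n}{(\log n)^{5/2}\log\log n}.
\]
For the finitely many remaining $n$, take $A=I$ and adjust the constants.
\end{proof}

\subsection{The convex relaxation}

For a self-adjoint $n\times n$ matrix $T$, consider the non-convex problem and its relaxation
\[
\rho_1(T)=\max_{\norm{x}_1\le1}\ip{Tx,x},\qquad\pi_+(T)=\max\{\tr(TA):A\in\psd^n,\ \norm{A}_{1,1}\le1\}.
\]
By \cite[Theorem 3.7]{BJ}, $C_n$ is the supremum of $\pi_+(T)/\rho_1(T)$ over all $T$ with $\rho_1(T)>0$. Hence \eqref{eq:main} has the following consequence.

\begin{corollary}
Let $n\ge3$. Every self-adjoint $T$ satisfies $\pi_+(T)\le Cn(\log n)^{-2}\rho_1(T)$, and some self-adjoint $T$ satisfies $\pi_+(T)\ge cn(\log n)^{-5/2}(\log\log n)^{-1}\rho_1(T)>0$.
\end{corollary}

\section{The infinite-dimensional problem}\label{sect:infinite}

For $s\ge0$, let $\Gamma^s$ be the cone of positive-semidefinite operators $A$ on $\ell_2$ with
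\[
\norm{A}_{(s)}:=\sum_{k,l\ge1}(kl)^s|A_{kl}|<\infty.
\]
For $1\le p\le2$ and a finite or infinite matrix $A\succcurlyeq0$, put
\[
\gamma_{+,p}(A):=\inf\Big\{\sum_k\norm{f_k}_p^2:A=\sum_kf_kf_k^*\Big\}\in[0,\infty].
\]
Problem \ref{prob:FHL} asks whether $\gamma_{+,1}$ is finite on $\Gamma^0$. Restricting the vectors of a decomposition to a set of coordinates shows that
\begin{equation}\label{eq:restrict}
\gamma_{+,p}(A)\ge\gamma_{+,p}(A')\quad\text{for every principal submatrix $A'$ of $A$.}
\end{equation}

\subsection{The sharp range of weights and exponents}

\begin{theorem}\label{thm:weighted}
Let $1\le p\le2$ and $s\ge0$.
\begin{enumerate}[(A)]
\item If $s\ge1/p-1/2$, then $\gamma_{+,p}(A)\le C(p)\norm{A}_{(s)}$ for all $A\in\Gamma^s$, where $C(p)$ depends only on $p$.
\item If $s<1/p-1/2$, then $\gamma_{+,p}(A)=\infty$ for some $A\in\Gamma^s$, which can be chosen independently of $p$.
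\end{enumerate}
\end{theorem}

\begin{proof}
Let $I_j=\{2^j,\dots,2^{j+1}-1\}$ for $j\ge0$.

We begin with (A). Since $\gamma_{+,2}(A)=\tr A$, we may assume that $p<2$ and $s=1/p-1/2>0$. Apply Proposition \ref{prop:split} to the positive-semidefinite matrix $((kl)^sA_{kl})$, obtaining numbers $d_i$ and vectors $g_k$. The vectors $f_k(i)=i^{-s}g_k(i)$ decompose $A$. Put $\mu_j=\sum_{i\in I_j}d_i$, so that $\sum_j\mu_j=\norm{A}_{(s)}$.

For any $\ell\ge1$ and the corresponding operator $E$, H\"older's inequality gives
\[
\sum_k\norm{(\Delta^{1/2}E\delta_k)_{I_j}}_p^2\le2^{2js}\sum_{i\in I_j}d_i\sum_k|E_{ik}|^2\le\frac{2^{2js}\mu_j}{\ell^2}.
\]
Consequently,
\[
\Big(\sum_k\norm{(f_k)_{I_j}}_p^2\Big)^{1/2}\le2^{-js}7^\ell\norm{A}_{(s)}^{1/2}+\frac{\sqrt{\mu_j}}\ell.
\]
The $f_k$ do not depend on $\ell$, so on $I_j$ we may use $\ell_j=1+\lfloor js/6\rfloor$. Then $7^{\ell_j}\le7\cdot2^{js/2}$. Summing over $j$ by Minkowski's inequality and applying Cauchy--Schwarz, we find
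\[
\Big(\sum_k\norm{f_k}_p^2\Big)^{1/2}\le\bigg(7\sum_{j\ge0}2^{-js/2}+\Big(\sum_{j\ge0}\ell_j^{-2}\Big)^{1/2}\bigg)\norm{A}_{(s)}^{1/2}.
\]
Both series converge, which proves (A).

For (B), Theorem \ref{thm:lower} provides, for each $j\ge2$, a matrix $M_j\succcurlyeq0$ indexed by $I_j$ with $O(j^42^j)$ nonzero entries and
\begin{equation}\label{eq:blocks}
\norm{M_j}_{1,1}=1,\qquad\gp(M_j)\ge c\,j^{-3}2^j.
\end{equation}
Let $A=\bigoplus_{j\ge2}j^{-2}2^{-2js}M_j$, extended by zero on $I_0\cup I_1$. Then $\norm{A}_{(s)}\le4^s\sum_jj^{-2}<\infty$. For $x$ supported on $I_j$ we have $\norm{x}_1\le2^{j(1-1/p)}\norm{x}_p$. Hence, by \eqref{eq:restrict},
\[
\gamma_{+,p}(A)\ge c\,j^{-5}\,2^{2j(1/p-1/2-s)}\quad\text{for all }j\ge2.
\]
The right-hand side tends to infinity.
\end{proof}

It is shown in \cite[Theorem 5.18]{BJ} that $\sum_k\sqrt{A_{kk}}<\infty$ implies $\gamma_{+,1}(A)<\infty$. The exponent $1/2$ cannot be increased, even if the condition is imposed on all the entries.

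\begin{corollary}
There is $A\in\Gamma^0$ with $\gamma_{+,1}(A)=\infty$ and $\sum_{k,l}|A_{kl}|^t<\infty$ for every $t>1/2$.
\end{corollary}

\begin{proof}
Let $A=\bigoplus_{j\ge2}j^42^{-j}M_j$ with $M_j$ as in \eqref{eq:blocks}. By \eqref{eq:restrict}, $\gamma_{+,1}(A)\ge cj$ for all $j$. It suffices to treat $1/2<t\le1$. By H\"older's inequality, the $j$-th block contributes at most $(j^42^{-j})^t(Cj^42^j)^{1-t}=O(j^42^{j(1-2t)})$ to $\sum_{k,l}|A_{kl}|^t$.
\end{proof}

\subsection{An explicit counterexample to Problem \ref{prob:FHL}}

Let $r\ge3$ be odd. For $\xi=(x,y,z)\in\{\pm1\}^{3r}$, where $x,y,z\in\{\pm1\}^r$, put
\[
w_i=\frac{1+z_i}2\,x_i+\frac{1-z_i}2\,y_i,\qquad\varphi_r(\xi)=(w_1+\dots+w_r)^2-1.
\]
Thus $z_i$ selects one of the signs $x_i,y_i$, and $\varphi_r\ge0$ because $r$ is odd. Expand $\varphi_r(\xi)=\sum_{\alpha\subset[3r]}\widehat\varphi_r(\alpha)\xi^\alpha$, where $\xi^\alpha=\prod_{i\in\alpha}\xi_i$. Define a matrix of size $8^r$ by
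\[
A_r(\alpha,\beta)=8^{-r}\,\widehat\varphi_r(\alpha\triangle\beta),\qquad\alpha,\beta\subset[3r].
\]

\begin{theorem}\label{thm:explicit}
The operator $A=\bigoplus_{r=3,5,7,\dots}r^{-4}A_r$ belongs to $\Gamma^0$, and $\gamma_{+,p}(A)=\infty$ for every $1\le p<2$.
\end{theorem}

The proof converts a lower bound on the degree of sums of squares into a lower bound on their number of terms. The use of selector variables for such conversions is due to Krause and Pudl\'ak \cite{KP}. The degree bound is Grigoriev's \cite{Gri}. We use it in the form of \cite[Theorem 5.3]{LRS}, rewritten in $\pm1$ variables. Expectations below are with respect to uniform measure.

\begin{theorem}[Grigoriev; Lee--Raghavendra--Steurer]\label{thm:LRS}
For odd $r\ge3$ there is a function $\psi:\{\pm1\}^r\to\R$ with $|\psi|\le r^{3/2}$ such that $\E[\psi h^2]\ge0$ for every real polynomial $h$ of degree at most $r/2$, and
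\[
\E\big[\psi(w)\big((w_1+\dots+w_r)^2-1\big)\big]=-1.
\]
\end{theorem}

\begin{lemma}\label{lem:selector}
Let $1\le p<2$ and $\kappa=\frac18(\frac1p-\frac12)$. Every real polynomial $g(\xi)=\sum_\alpha a(\alpha)\xi^\alpha$ satisfies
\[
\E[\psi(w)g(\xi)^2]\ge-3r^{3/2}2^{-\kappa r}\norm{a}_p^2.
\]
\end{lemma}

\begin{proof}
Assume $\norm{a}_p=1$, and let $t=\lfloor2^{r/8}\rfloor$. Let $a'$ retain the $t$ coefficients of largest modulus, and let $g'$ be the corresponding polynomial. The other coefficients have modulus at most $(t+1)^{-1/p}$, so $\norm{a-a'}_2\le(t+1)^{1/2-1/p}\le2^{-\kappa r}$. By Cauchy--Schwarz and Parseval's identity,
\begin{equation}\label{eq:tail}
\big|\E[\psi(w)(g^2-g'^2)]\big|\le r^{3/2}\norm{a-a'}_2\norm{a+a'}_2\le2r^{3/2}2^{-\kappa r}.
\end{equation}

Call $z$ bad if, for some $\alpha,\beta$ in the support of $a'$, the set $\alpha\triangle\beta$ contains more than $r/2$ of the variables $x_i,y_i$, and all of those it contains are selected by $z$. For a given pair this has probability at most $2^{-r/2}$. So $z$ is bad with probability at most $t^22^{-r/2}$.

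Fix $z$ that is not bad. The selected variables $w$ and the unselected variables $w'$ are independent and uniform. Writing $g'=\sum_{U\subset[r]}(w')^Uh_U(w)$, we have $\E_{w'}[g'^2]=\sum_Uh_U(w)^2$. Any two monomials of the same $h_U$ differ in at most $r/2$ variables. Multiplying a nonzero $h_U$ by one of its monomials therefore gives a function of degree at most $r/2$ on the cube, with the same square. By Theorem \ref{thm:LRS}, $\E[\psi(w)g'^2\mid z]\ge0$.

For bad $z$ we use $g'^2\le t\norm{a'}_2^2\le t$. Altogether,
\[
\E[\psi(w)g'^2]\ge-r^{3/2}t^32^{-r/2}\ge-r^{3/2}2^{-\kappa r}.
\]
Together with \eqref{eq:tail}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The vectors $\chi_\xi=(\xi^\alpha)_\alpha$ form an orthogonal basis, have squared norm $8^r$, and satisfy $A_r\chi_\xi=8^{-r}\varphi_r(\xi)\chi_\xi$. Hence $A_r\succcurlyeq0$. The absolute values of the coefficients of each $w_i$ sum to $2$, so $\norm{A_r}_{1,1}=\sum_\alpha|\widehat\varphi_r(\alpha)|\le4r^2+1$. It follows that $A\in\Gamma^0$.

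If $A_r=\sum_ka_ka_k^*$, then $\varphi_r(\xi)=\ip{A_r\chi_\xi,\chi_\xi}=\sum_k|\sum_\alpha a_k(\alpha)\xi^\alpha|^2$. Applying Lemma \ref{lem:selector} to the real and imaginary parts of each $a_k$, we get
\[
-1=\E[\psi(w)\varphi_r(\xi)]\ge-6r^{3/2}2^{-\kappa r}\sum_k\norm{a_k}_p^2.
\]
By \eqref{eq:restrict}, $\gamma_{+,p}(A)\ge\frac16r^{-11/2}2^{\kappa r}$ for every odd $r\ge3$, and so $\gamma_{+,p}(A)=\infty$.
\end{proof}

\begin{remark}
An orthonormal Wilson basis identifies the modulation spaces $M^p(\R)$, $1\le p\le2$, with $\ell_p$ \cite{FGW}. In Feichtinger's original setting, Theorem \ref{thm:explicit} thus gives a positive operator with kernel in $M^1(\R^2)$ such that $\sum_k\norm{f_k}_{M^p}^2=\infty$ for every decomposition $\sum_kf_kf_k^*$ and every $p<2$.
\end{remark}

\begin{remark}
The gap in \eqref{eq:main} arises from the auxiliary variables of Section \ref{sect:lower}. They enlarge the dimension by a factor of order $\sqrt{\log n}$, and the logarithm of that factor enters the covering estimate of Lemma \ref{lem:net}. We do not know whether either side of \eqref{eq:main} is the true order of $C_n$.
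\end{remark}

\end{document}
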